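# Wavefunctions of the chromatic Lagrangian: classification and integrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schrader, Shen and Zaslow attach a system of $q$-difference equations to a cubic planar graph with a framed seed, and solve it for the seeds reachable from the necklace graph by admissible mutations. We treat all seeds. We give a necessary and sufficient combinatorial condition for a wavefunction to exist. Whenever it exists, we show that it is unique, compute it, and prove Ooguri–Vafa integrality. We deduce the integrality conjecture of Treumann and Zaslow for every superpotential that has a power series expansion. The new cases include their cube, which we show cannot be reached by admissible mutations.

## 1. Introduction

### 1.1 The face equations

Let $\Gamma$ be a connected cubic graph in the oriented sphere, with $2g+2$ vertices and $g+3$ faces. Loops and multiple edges are allowed. Each vertex has three *corners*. Going counterclockwise around a face, we enter a corner $c$ along a half-edge $c^-$ and leave along a half-edge $c^+$.

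For $\lambda$ in the edge lattice $\Lambda=\mathbb Z^{E(\Gamma)}$, let $\lambda_h$ be the coefficient of the edge containing the half-edge $h$. Put
$$(\lambda,\lambda')=\sum_c(\lambda_{c^+}\lambda'_{c^-}-\lambda_{c^-}\lambda'_{c^+}).$$
We identify a walk with the sum of its edges. For corners $c,c'$ of a face $f$, the *segment* $[c,c']$ is the counterclockwise walk along $\partial f$ from $c$ to $c'$, with $[c,c]=0$.

Fix a field $\mathbb F\supset\mathbb Q(q)$. The quantum torus has basis $X_\lambda$ with $X_\lambda X_{\lambda'}=q^{(\lambda,\lambda')}X_{\lambda+\lambda'}$. Up to a factor $q$, the *face operators* of [SSZ, §4.3] are
$$R_{f,c}=1+q\sum_{c'\ne c}X_{[c,c']},$$
where $c'$ runs over the corners of $f$.

A *framed seed* amounts to homomorphisms $m,n:\Lambda\to\mathbb Z^g$ and $t:\Lambda\to\mathbb Z$ such that $(m,n)$ is onto $\mathbb Z^{2g}$ and
$$(\lambda,\lambda')=n(\lambda)\cdot m(\lambda')-m(\lambda)\cdot n(\lambda'),\qquad t(\partial f)=-2\ \text{ for all }f.$$
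Its *phase* is $K=\ker m$. It lets the quantum torus act on series in $x_1,\dots,x_g$ by
$$X_\lambda=(-q)^{t(\lambda)}q^{m(\lambda)\cdot n(\lambda)}U^{m(\lambda)}V^{n(\lambda)},$$
where $U_a$ multiplies by $x_a$ and $V_a$ substitutes $q^2x_a$ for $x_a$.

An *order* on a lattice always means a translation-invariant total order. A *wavefunction* is a formal sum $\Psi=\sum_{w\in\mathbb Z^g}\psi_wx^w$ with $\psi_0=1$, killed by all face operators, whose support is well ordered with least element $0$ for some order. This includes power series and Novikov series with constant term $1$. The normalization loses nothing: a solution with leading term $x^w$ is $x^w$ times a wavefunction of the seed $(m,n,t+2w\cdot n)$.

We write
$$\Phi(z)=\frac1{(-qz;q^2)_\infty}=\sum_{k\ge0}\frac{(-qz)^k}{(q^2;q^2)_k}.$$

### 1.2 Previous results

Treumann and Zaslow [TZ, §1.2] conjectured that the superpotential of the classical equations is an integer combination of dilogarithms, and checked examples.

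Schrader, Shen and Zaslow [SSZ, Theorem 6.2] construct a wavefunction for each seed joined to the standard necklace seed by *admissible* mutations. Using [KS], they prove Ooguri–Vafa integrality when the mutations are also *primitive*. They reach the cube of [TZ] only through inadmissible mutations, in a conjectural analytic theory [SSZ, §7].

Scharitzer and Shende [SS1] proved that holomorphic curve counts on Lagrangian fillings satisfy a skein-valued lift of the face equations. Hu, Schrader and Zaslow [HSZ] and Scharitzer and Shende [SS2] lifted the mutation method to skeins. They proved uniqueness for the admissible class and, in [SS2], for a somewhat larger class.

To our knowledge, it was not known which seeds have a wavefunction, or whether every wavefunction is unique and integral.

### 1.3 New results

For a set $S$ of faces, let $\partial S$ be the set of edges with a face of $S$ on exactly one side. Consider a tree $\tau$ whose leaves are the faces of a bridgeless $\Gamma$ and whose other nodes are trivalent. Each edge of $\tau$ splits the faces into a set $S$ and its complement. We call $\tau$ a *carving* if every such $\partial S$ is a simple cycle. These are the bond carvings of the dual graph in the sense of Seymour and Thomas [ST].

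A carving has $2g+3$ cycles: the face boundaries and $g$ *inner* cycles. It is a carving *of the phase* $K$ if all its cycles lie in $K$. We then call $K$ *carved*.

**Theorem A.** Let $(m,n,t)$ be any framed seed on any $\Gamma$.

1. A wavefunction exists if and only if $\Gamma$ is bridgeless and has a carving with $m(C)=0$ and $t(C)=-2$ for all its cycles $C$.
2. The wavefunction $\Psi$ is unique. In particular it does not depend on the order.
3. We have $\Psi=\Phi(X_{\gamma_1})\cdots\Phi(X_{\gamma_p})\cdot1$ for explicit paths $\gamma_l$, read off from any carving as in (1).
4. Ooguri–Vafa integrality holds:
$$\Psi=\prod_{w\neq0}\prod_{s\in\mathbb Z}\Phi\big((-q)^sx^w\big)^{\Omega_{w,s}},\qquad\Omega_{w,s}\in\mathbb Z.$$
Here $w$ runs over a strictly convex cone, and for each $w$ only finitely many $\Omega_{w,s}$ are nonzero.
5. The closed convex cone spanned by the support of $\Psi$ is cut out by the inequalities $n(C)\cdot w\ge0$, where $C$ runs over the cycles of all carvings as in (1). So $\Psi$ is a power series exactly when these vectors $n(C)$ span a cone containing the positive orthant.

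Every bridgeless graph has at least one and at most $(2g+1)!!$ carved phases, and each of them carries a seed with a power series wavefunction (§4).

**Theorem B.** Let $(m,n,t)$ be any framed seed on a bridgeless $\Gamma$. Suppose that $y_1,\dots,y_g\in\mathbb C[[x_1,\dots,x_g]]^\times$ solve the equations $R_{f,c}=0$ at $q=-1$, $U_a=x_a$, $V_a=y_a$. Then the phase is carved, and
$$y_a=\pm\exp\Big(-x_a\frac{\partial W}{\partial x_a}\Big),\qquad W=\sum_{w\in\mathbb N^g\setminus0}\Omega_w\,\mathrm{Li}_2(x^w),\qquad\Omega_w\in\mathbb Z.$$

This proves the integrality conjecture of [TZ] in every phase and framing in which the superpotential has a power series expansion.

For $g\ge1$, a *cherry* of $\tau$ is a pair of leaves with a common neighbour. We call $\tau$ a *caterpillar* if it has only two cherries. The next theorem shows that the class in Theorem A is strictly larger than that of [SSZ].

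**Theorem C.**

1. Every phase reached from the standard necklace by admissible mutations has a caterpillar carving. All these mutations are automatically primitive.
2. The phase of the cube containing three pairwise skew edges has no caterpillar carving. It is carved, and in a suitable framing its wavefunction is
$$\Psi=\frac{(x_1x_2;q^2)_\infty\,(x_1x_3;q^2)_\infty}{(x_1;q^2)_\infty\,(x_2;q^2)_\infty\,(x_3;q^2)_\infty}.$$

The classical limit in (2) is the cube superpotential of [TZ].

By [SS1], the $U(1)$ curve count of a handlebody Lagrangian filling is a wavefunction, for an order refining symplectic area. Whenever their theorem applies, Theorem A therefore forces the phase of the filling to be carved, computes the count, and proves its integrality. We do not treat skein-valued or analytic wavefunctions.

The method is to delete edges instead of mutating them. A counting argument shows that every wavefunction has an edge along which it reduces to a wavefunction of genus $g-1$.

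## 2. Preliminaries

An edge is a bridge exactly when the same face lies on both its sides. A bridgeless $\Gamma$ has no loops, its face boundaries are simple cycles, and the three faces at each vertex are distinct.

**Corner coordinates.** Let $c^\circ$ be the third half-edge at the vertex of $c$, and put $\lambda(c)=\frac12(\lambda_{c^-}+\lambda_{c^+}-\lambda_{c^\circ})$. Then
$$([c,c'],\lambda)=2\lambda(c)-2\lambda(c').\tag{2.1}$$
Indeed, the two halves of a single edge $a$ from $c$ to $c'$ contribute $2\lambda(c)-\lambda_a$ and $\lambda_a-2\lambda(c')$, and the general case telescopes. The same computation shows that $\partial f$ lies in the radical of the form.

For a simple cycle $C$, the number $C(c)$ is $1$ if $C$ contains $c^-$ and $c^+$, and $0$ otherwise. Put $d_C(\lambda)=\frac12(C,\lambda)$. Then
$$d_C([c,c'])=C(c')-C(c),\tag{2.2}$$
so $d_C$ is integer valued.

**Modules.** In general, a *phase* is a sublattice $K\subset\Lambda$ with $K^\perp=K$. Put $N=\Lambda/K$. For a character $\chi:K\to\mathbb F^\times$, consider the module generated by a vector $\mathbf 1$ with relations $X_\kappa\mathbf 1=\chi(\kappa)\mathbf 1$ for $\kappa\in K$. It is $N$-graded with one-dimensional pieces. Let $\widehat M(K,\chi)$ be the product of these pieces.

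An element is *normalized* for an order on $N$ if its support is well ordered and its lowest term is $\mathbf 1$. A *solution* is an element killed by all face operators; this term presupposes $\chi(\partial f)=q^{-2}$ for all $f$. The wavefunctions of a framed seed are the normalized solutions for $K=\ker m$ and $\chi=(-q)^t|_K$.

**Deleting an edge.** Let $g\ge1$, and let $e$ be a non-loop edge with distinct faces $i,j$ on its sides. Let $e$ run from $v$ to $v'$ along $\partial i$, hence from $v'$ to $v$ along $\partial j$. The four corners containing a half of $e$ are *side* corners. The other two corners at $v,v'$ are *end* corners. All remaining corners are *free*.

Remove $e$ and smooth $v,v'$. This gives a connected cubic graph $\Gamma'$ of genus $g-1$, with a merged face $i\cup j$. Its corners are the free corners. Its lattice $\Lambda'\subset\Lambda$ consists of the $\lambda$ with $\lambda_e=0$ whose other two coefficients agree at $v$, and also at $v'$. These two vertices contribute nothing to the form on $\Lambda'$, so the inclusion is isometric.

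Define the *level* by $k(\lambda)=(\lambda,e)$. By (2.1),
$$k([c,c'])=2e(c)-2e(c'),\qquad 2e(c)=\begin{cases}1&c\text{ side},\\0&c\text{ free},\\-1&c\text{ end}.\end{cases}\tag{2.3}$$
Since $i$ or $j$ has a free corner, $k$ is onto $\mathbb Z$.

We have $k=\delta_v+\delta_{v'}$, where $\delta_v(\lambda)$ is the suitably signed difference of the two coefficients of $\lambda$ at $v$ other than $\lambda_e$. Since $\delta_v(\partial i)=\pm1$ and $\delta_v(e)=0$,
$$\ker k=\Lambda'\oplus\mathbb Ze\oplus\mathbb Z\partial i.\tag{2.4}$$

Suppose that $e\in K$. Then $K\subset\ker k$, so
$$K=K'\oplus\mathbb Ze\oplus\mathbb Z\partial i,\qquad K'=K\cap\Lambda'.\tag{2.5}$$
Hence $K'$ is a phase of $\Gamma'$, and $N'=\Lambda'/K'$ is the kernel of $k:N\to\mathbb Z$. Write $\Psi^{(k)}$ for the level $k$ part of $\Psi\in\widehat M(K,\chi)$. On level $k$ the operator $X_e$ acts by $\chi(e)q^{-2k}$. Level $0$ is the module $\widehat M(K',\chi|_{K'})$ for $\Gamma'$.

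## 3. The deletion formula

In this section $\Gamma$ is bridgeless and each $X_{\partial f}$ acts by $q^{-2}$.

Write $R_{f,c_0}=\sum_cT_c$, with $T_{c_0}=1$ and $T_c=qX_{[c_0,c]}$ otherwise. If an edge $a$ of $f$ runs from $c$ to the next corner $c'$, then
$$T_{c'}=T_c\cdot qX_a.\tag{3.1}$$
For $c,c'\neq c_0$ this holds because $([c_0,c],a)=-1$. For $c=c_0$ it is clear, and for $c'=c_0$ it says $q^2X_{\partial f}=1$. So changing the base corner multiplies $R_{f,c_0}$ on the left by a unit, and one equation per face suffices.

For corners $c,b$ of different faces, put $\eta(c,b)=1$ if $c^-=b^+$ and $\eta(c,b)=-1$ if $c^+=b^-$. Put $\eta(c,b)=0$ if they lie at different vertices.

**Lemma 3.1.** Let $f\ne f'$ have base corners $c_0,b_0$. If $R_{f,c_0}\Psi=0$, then
$$\Big(\sum_cq^{2\eta(c,b_0)}T_c\Big)R_{f',b_0}\Psi=0.$$

*Proof.* Write $R_{f',b_0}=\sum_bT'_b$. At a corner $c$ of $f$, only the endpoints of the path $[b_0,b]$ contribute to its corner coordinate, and
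$$2[b_0,b](c)=\eta(c,b_0)-\eta(c,b).$$
Put
$$P(c,b)=q^{2\eta(c,b_0)}T_cT'_b,\qquad Q(c,b)=q^{2\eta(c_0,b_0)-2\eta(c_0,b)}T'_bT_c.$$
By (2.1), $P(c,b)=q^{2\eta(c,b)}Q(c,b)$. Since $\sum Q$ is a left multiple of $R_{f,c_0}$, it suffices to prove $\sum P=\sum Q$.

The terms with $\eta(c,b)=0$ agree. The others come in pairs, one pair for each common edge $a$ of $f$ and $f'$. Let $a$ run from $c$ to $c'$ in $f$, and from $b$ to $b'$ in $f'$. Then $\eta(c,b')=-1$, $\eta(c',b)=1$ and $\eta(c,b)=0$. By (3.1),
$$Z:=P(c,b')=P(c,b)\,qX_a=Q(c,b)\,qX_a=Q(c',b).$$
So the pair contributes $(1+q^2)Z$ to each sum. ∎

**Proposition 3.2.** Suppose that $\Gamma$ and $\Gamma'$ are bridgeless, $e\in K$, and $\chi(e)=-q^{-1}$. Let $e,a_1,\dots,a_r$ be the edges of $i$ in counterclockwise order, and put $\gamma_l=a_1+\dots+a_l$. Then $\Psi\mapsto\Psi^{(0)}$ is a bijection from the solutions for $\Gamma$ with no part of negative level to the solutions for $\Gamma'$. Its inverse is
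$$\Psi=\Phi(X_{\gamma_1})\cdots\Phi(X_{\gamma_{r-1}})\,\Psi^{(0)}.\tag{3.2}$$

*Proof.* Let $\Psi$ have no part of negative level. Based at $v'$, the operator of $i$ is
$$1+qX_{\partial i-e}+qA,\qquad A=X_{\gamma_1}+\dots+X_{\gamma_{r-1}}.$$
The first two terms act on level $k$ by $1-q^{2k}$, and $A$ raises the level by one. So the equation of $i$ reads
$$(1-q^{2k})\Psi^{(k)}=-qA\Psi^{(k-1)}.\tag{3.3}$$
Equivalently, $\Psi=\Phi(A)\Psi^{(0)}$. For $l<l'$ we have $(\gamma_l,\gamma_{l'})=-1$, so $X_{\gamma_{l'}}X_{\gamma_l}=q^2X_{\gamma_l}X_{\gamma_{l'}}$. By the $q$-binomial theorem, (3.3) is equivalent to (3.2).

The claim of bijectivity is symmetric in $i$ and $j$, so we may assume that $j$ has a free corner. Then every face $f\ne i$ has a free corner $b_0$. Let $\Psi$ satisfy (3.3), and put $\Xi=R_{f,b_0}\Psi$.

The levels of $\Xi$ are bounded below. By Lemma 3.1, $\Xi$ is killed by $1-q^{2k}$ plus an operator raising the level by one. So the lowest nonzero level of $\Xi$, if there is one, is $0$. Thus $\Xi=0$ if and only if $\Xi^{(0)}=0$. It remains to show that $\Xi^{(0)}=R'\Psi^{(0)}$, where $R'$ is the face operator of $\Gamma'$ based at $b_0$.

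Let $f\ne j$. By (2.3), the terms of $R_{f,b_0}$ have level $0$ at free corners and level $1$ at end corners. The former add up to $R'$, as required.

Let $f=j$. The free corners give terms of level $0$. Their segments agree with the corresponding segments of $i\cup j$, up to replacing $e$ by $\partial i-e$. This makes no difference, because $X_{\partial i-2e}$ acts on level $0$ by $1$.

The two side corners give the level $-1$ operator $qX_\alpha(1+qX_e)$, where $\alpha$ is the segment of $j$ from $b_0$ to $v'$. By (3.3), its contribution to $\Xi^{(0)}$ is
$$qX_\alpha(1-q^{-2})\Psi^{(1)}=X_\alpha A\Psi^{(0)}=\sum_{l=1}^{r-1}qX_{\alpha+\gamma_l}\Psi^{(0)}.$$
For the last step, note that $i$ and $j$ share only $e$, since $\Gamma'$ is bridgeless. So $\alpha$ and $\gamma_l$ meet only at $v'$, and $(\alpha,\gamma_l)=1$. These are exactly the remaining terms of $R'$. ∎

## 4. Carvings give wavefunctions

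Let $\tau$ be a carving, with $g\ge1$, and let $\{i,j\}$ be a cherry. Then $C_0=\partial\{i,j\}$ is a single cycle, so $i$ and $j$ are adjacent. If they share $h$ edges, their union is a planar surface of Euler characteristic $2-h$, which has $h$ boundary circles. So they share exactly one edge $e$, and $\Gamma'$ is bridgeless.

No inner cycle of $\tau$ contains $e$, and removing the leaves $i,j$ gives a carving $\tau'$ of $\Gamma'$. Conversely, if $\Gamma'$ is bridgeless, attaching two leaves at $i\cup j$ turns any carving of $\Gamma'$ into one of $\Gamma$.

Let $d=(d_C)_C:\Lambda\to\mathbb Z^g$, where $C$ runs over the inner cycles of $\tau$. Put $K_\tau=\ker d$.

**Lemma 4.1.** The map $d$ is onto, and $K_\tau$ is the unique phase containing the cycles of $\tau$. There is a unique homomorphism $t_\tau:K_\tau\to\mathbb Z$ equal to $-2$ on these cycles. For $g\ge1$,
$$K_\tau=K_{\tau'}\oplus\mathbb Ze\oplus\mathbb Z\partial i,\qquad t_\tau(e)=-1.$$

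*Proof.* For $g=0$ the graph is the theta graph and the form vanishes. So $K_\tau=\Lambda$, and $t_\tau=-1$ on each edge.

For $g\ge1$ we have $C_0=\partial i+\partial j-2e$, so $d_{C_0}=k$. The other $d_C$ vanish on $e$ and $\partial i$, and restrict on $\Lambda'$ to the maps for $\tau'$. Induction and (2.4) give surjectivity and the splitting.

Hence $K_\tau$ is isotropic and contains all cycles of $\tau$. The latter gives $K_\tau^\perp\subset K_\tau$, so $K_\tau$ is a phase. Any phase containing the cycles lies in $K_\tau$, and so equals it. Finally, the formula for $C_0$ shows that $t_\tau$ is exactly the extension of $t_{\tau'}$ by $e\mapsto-1$ and $\partial i\mapsto-2$. ∎

Let $(u_C)$ be the basis of $N=\Lambda/K_\tau$ dual to $(d_C)$, and let $N_\tau^+=\sum_C\mathbb Nu_C$. Call $\tau$ *positive* for an order if all $u_C>0$. In that case $N_\tau^+$ is well ordered, by Dickson's lemma. Put $\chi_\tau=(-q)^{t_\tau}$.

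**Proposition 4.2.** The module $\widehat M(K_\tau,\chi_\tau)$ contains a solution
$$\Psi_\tau=\Phi(X_{\gamma_1})\cdots\Phi(X_{\gamma_p})\mathbf 1,\qquad d(\gamma_l)\in\{0,1\}^g\setminus0.\tag{4.1}$$
It is supported in $N_\tau^+$, and it is normalized for every order for which $\tau$ is positive.

*Proof.* For $g=0$ take $\mathbf 1$. Otherwise apply (3.2) to $\Psi_{\tau'}$. Each new path runs from a side corner $c$ to a free corner $c'$ of $i$. Inner cycles avoid $e$, so $C(c)=0$. Then (2.2) gives $d_C=C(c')\in\{0,1\}$ on this path, with $d_{C_0}=1$. On the old paths $d_{C_0}=0$, and the other coordinates are unchanged. ∎

Thus the paths in (4.1) are found by removing cherries one at a time and listing, at each step, the segments in Proposition 3.2.

Every bridgeless $\Gamma$ has a carving. Indeed, the last ear of an ear decomposition of a cubic graph is a single edge, and deleting it leaves a bridgeless graph, so induction applies. There are at most $(2g+1)!!$ carvings, since this is the number of trivalent trees on $g+3$ labelled leaves.

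The quotient of $\Lambda$ by its radical is unimodular, being the first homology of a closed surface [TZ, SSZ]. So $m=d$ and $t_\tau$ extend to a framed seed, and in that seed $\Psi_\tau$ is a power series.

## 5. Wavefunctions give carvings

In this section $\Gamma$ may have bridges. Fix a phase $K$ and an order on $N$. Call a corner $c$ *lowest* if $[c,c']\ge0$ in $N$ for all corners $c'$ of its face. Every face has a lowest corner, because $\partial f\in K$.

**Lemma 5.1.** Suppose that every face has at least two lowest corners.

1. There are no loops, and some edge $e\in K$ has distinct faces on its sides and four lowest side corners. We call it a *lowest edge*.
2. Let $g\ge1$ and let $e$ be a lowest edge. If $\Gamma'$ is bridgeless and $K'$ has a positive carving, then $K$ has a positive carving.

*Proof.* (1) A loop would bound a face with only one corner.

Suppose that two corners at one vertex are lowest. They share a half of some edge $e$, which leaves one of them and enters the other. So $e\ge0$ and $-e\ge0$ in $N$. Hence $e\in K$, and all four side corners of $e$ are lowest.

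In particular, every face has lowest corners at two different vertices. Since $2(g+3)>2g+2$, two different faces have lowest corners at a common vertex. The edge between these corners is a lowest edge.

(2) Let $\tau'$ be the positive carving, and extend it to $\tau$ by the cherry $\{i,j\}$. Then $K_\tau=K$, by (2.5) and Lemma 4.1. The basis vectors other than $u_{C_0}$ are those of $\tau'$, so we need only show that $u_{C_0}>0$.

The node of $\tau'$ next to the leaf $f=i\cup j$ splits the other faces into sets $S_1,S_2$. The face $f$ is adjacent to both sets. For example, if it were not adjacent to $S_2$, then $\partial S_1$ would be the edge-disjoint union of the cycles $\partial f$ and $\partial S_2$.

So $f$ has a corner $c'$ between a face of $S_1$ and a face of $S_2$. No inner edge of $\tau'$ separates $f$ from both these faces. Hence $C(c')=0$ for the inner cycles of $\tau'$, while $C_0(c')=1$. Let $c$ be a side corner in the same face of $\Gamma$ as $c'$. By (2.2), $[c,c']=u_{C_0}$ in $N$. This is positive because $c$ is lowest. ∎

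We do not yet know that deleting a lowest edge creates no bridge. To prove this we allow more general equations. A *weighted system* assigns to each face an operator $\sum_{c'}\beta_{c'}X_{[c,c']}$, with one coefficient $\beta_{c'}\in\mathbb F^\times$ for each corner. The character $\chi$ is now arbitrary. Since $X_{\partial f}$ acts by a nonzero scalar, we can move the base corner $c$ by multiplying on the left by a monomial.

**Lemma 5.2.** Suppose that a weighted system kills a normalized $\Psi\in\widehat M(K,\chi)$. Then every face has at least two lowest corners, and $\Gamma$ is bridgeless. If $g\ge1$ and $e$ is a lowest edge, then $\Psi$ has no part of negative level, and $\Gamma'$ is bridgeless.

*Proof.* Base the operator of a face at a lowest corner $c$. If $c$ were the only one, the component of the equation in degree $0\in N$ would be $\beta_c\mathbf 1=0$, which is false. So Lemma 5.1 applies.

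We use induction on $g$. If $g=0$, then $\Gamma$ has no loops and so is the theta graph. Let $g\ge1$ and let $e$ be a lowest edge.

Let $L_i$ and $L_j$ be the operators of $i$ and $j$, based at their side corners at $v'$ and $v$ respectively. The terms at non-side corners have positive level by (2.3). Their degrees in $N$ are therefore nonzero, hence positive. So in each operator the two side terms together kill $\mathbf 1$. After rescaling, they act on level $k$ by $1-q^{2k}$.

Suppose that the support of $\Psi$ has an element of negative level, and let $\mu$ be the least one. In the degree $\mu$ component of $L_i\Psi=0$, the non-side terms involve components of $\Psi$ of smaller degree and negative level, and these vanish. This leaves $(1-q^{2k(\mu)})\Psi_\mu=0$, a contradiction.

We next show that $\Psi^{(0)}$ is killed by a weighted system on $\Gamma'$. For $f\ne i,j$, base the operator at a free corner. Its terms have level $0$ at free corners and level $1$ at end corners. So the sum of the former kills $\Psi^{(0)}$.

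For the merged face, note that $L_i-L_j$ has no part of level $0$. So its level $1$ part kills $\Psi^{(0)}$. By (2.3), this part has one nonzero term for each free corner of $i$ or $j$. Modulo $\partial i-e$, the exponent of that term is the walk from $v'$ to the corner along the merged face. The operator $X_{\partial i-e}$ acts on each level by a nonzero scalar. Multiplying on the left by the inverse of the first monomial therefore gives a weighted operator for $i\cup j$.

The vector $\Psi^{(0)}$ is normalized, so $\Gamma'$ is bridgeless by induction. As $e$ is not a bridge, $\Gamma$ is bridgeless too. ∎

**Proposition 5.3.** If $\widehat M(K,\chi)$ contains a solution $\Psi$ normalized for an order, then $\Gamma$ is bridgeless and $(K,\chi)=(K_\tau,\chi_\tau)$ for a carving $\tau$ that is positive for this order. If $g\ge1$, Proposition 3.2 applies to $\Psi$ at every lowest edge.

*Proof.* By Lemma 5.2, $\Gamma$ is bridgeless. For $g=0$ the equations say that $\chi=-q^{-1}$ on each edge.

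Let $g\ge1$ and let $e$ be a lowest edge. By Lemma 5.2, $\Gamma'$ is bridgeless and $\Psi$ has no part of negative level. The lowest term of the equation of $i$ gives $\chi(e)=-q^{-1}$. So Proposition 3.2 applies, and $\Psi^{(0)}$ is a normalized solution for $\Gamma'$. Now use induction, Lemma 5.1(2) and Lemma 4.1. ∎

## 6. Proof of Theorem A

Different orders may have different lowest edges. The next lemma lets us compare them.

**Lemma 6.1.** Let $\Psi\in\widehat M(K,\chi)$ be a normalized solution, and let $a\in K$ be any edge. Then $\chi(a)=-q^{-1}$, and $(\mu,a)\ge0$ for all $\mu$ in the support of $\Psi$.

*Proof.* We use induction, the case $g=0$ being clear. Let $e$ be a lowest edge. Proposition 5.3 covers $a=e$, so let $a\ne e$.

Suppose that $a$ meets $e$. Each common vertex contributes $\pm1$ to $(a,e)=0$, so they share both endpoints. The edge $a$ lies on $i$ or $j$, say on $i$. As $\partial i$ is a simple cycle, $\partial i=e+a$. Hence $\chi(a)=-q^{-1}$. Also $\Psi=\Psi^{(0)}$ by (3.2), so $(\mu,a)=-k(\mu)=0$ on the support.

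Otherwise $a$ is an edge of $\Gamma'$, and the lemma holds for $\Psi^{(0)}$. Since $i$ and $j$ share only $e$, we may assume that $a$ does not lie on $i$. For each path $\gamma_l=[c,c']$ in (3.2), we then have $a(c)=0$ and $a(c')\le0$. So $(\gamma_l,a)\ge0$ by (2.1), and (3.2) gives the claim. ∎

**Proposition 6.2.** Let $\Psi\in\widehat M(K,\chi)$ and $\tilde\Psi\in\widehat M(K,\tilde\chi)$ be solutions, normalized for possibly different orders. Then $\chi=\tilde\chi$ and $\Psi=\tilde\Psi$.

*Proof.* This is clear for $g=0$. Otherwise let $e$ be a lowest edge for $\Psi$, so that $\Gamma'$ is bridgeless. By Lemma 6.1, Proposition 3.2 applies at $e$ to both solutions. By induction, $\chi=\tilde\chi$ on $K'$ and $\Psi^{(0)}=\tilde\Psi^{(0)}$. Now use (2.5) and (3.2). ∎

Parts (1)–(3) of Theorem A follow from Lemma 4.1 and Propositions 4.2, 5.3 and 6.2.

**Proof of (4).** Following Kontsevich and Soibelman, call a series in $\xi_1,\dots,\xi_p$ *admissible* if it has the form
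$$\prod_{\mathbf k\in\mathbb N^p\setminus0}\ \prod_{s\in\mathbb Z}\big((-q)^s\xi^{\mathbf k};q^2\big)_\infty^{c_{\mathbf k,s}}$$
with integer exponents, finitely many nonzero for each $\mathbf k$. We use their theorem [KS, §6.1], also quoted in [SSZ, §6.4]:

> If $\sum a_{\mathbf k}\xi^{\mathbf k}$ is admissible and $B$ is a symmetric integer matrix, then $\sum q^{\mathbf k^TB\mathbf k}a_{\mathbf k}\xi^{\mathbf k}$ is admissible.

Expand (4.1) by normal ordering, as is familiar for quiver series [EKL]. This gives
$$\Psi=\sum_{\mathbf k\in\mathbb N^p}\frac{q^{\mathbf k^TB\mathbf k}\,\xi^{\mathbf k}}{\prod_l(q^2;q^2)_{k_l}},\qquad\xi_l=(-q)^{t(\gamma_l)+1}x^{m(\gamma_l)},$$
where $B_{ll'}=B_{l'l}=n(\gamma_l)\cdot m(\gamma_{l'})$ for $l\le l'$.

Regard the $\xi_l$ as independent variables. For $B=0$ the sum is $\prod_l(\xi_l;q^2)_\infty^{-1}$, so it is admissible for every $B$. Each $\gamma_l$ is a nonzero element of $N_\tau^+$, so only finitely many $\mathbf k$ specialize to a given power of $x$. Substituting for the $\xi_l$ proves (4).

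**Proof of (5).** Identify $N$ with $\mathbb Z^g$ by $m$, so that $d_C(w)=\frac12n(C)\cdot w$. Let $\sigma$ be the cone cut out by the inequalities in (5). It contains the support of $\Psi$, since $\Psi=\Psi_\tau$ for every carving as in (1).

Let $D$ be the cone of real linear forms that are nonnegative on the support. It has nonempty interior. Take $\ell$ in the interior and injective on $\mathbb Z^g$. Each sublevel set of $\ell$ meets the support in a finite set, so $\Psi$ is normalized for the order defined by $\ell$. By Proposition 5.3, some carving as in (1) is positive for this order. Thus $\ell\ge0$ on $\sigma$. Such $\ell$ are dense in $D$, and (5) follows by duality. ∎

A geometrically defined phase need not be carved. In the prism foam of [SSZ, §5.5], all three edges of the top triangle are nonzero in $N$. That face has a single lowest corner for every order, so this phase has no wavefunction.

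## 7. Proof of Theorem B

At $q=-1$ the torus is commutative. Given a point of it, let $p$ be the character of $\Lambda$ with $p(a)=-X_a$ on edges. By (3.1), the equations become
$$p(\partial f)=1,\qquad\sum_{c'}p([c,c'])=0.\tag{7.1}$$

By [TZ] and [SSZ, §4.1], the solutions of (7.1) are exactly the cross-ratios of colourings of the faces by points of $\mathbb P^1$ in which adjacent faces have different colours. Explicitly, lift the colours to vectors and write $\langle f,f'\rangle$ for their determinants. Then
$$p([c,c'])=\frac{\omega(c')}{\omega(c)},\qquad\omega(c)=\frac{\langle f^-,f^+\rangle}{\langle f,f^-\rangle\langle f,f^+\rangle},\tag{7.2}$$
where $f$ contains $c$ and $f^\pm$ lies across $c^\pm$.

Let $\mathcal H$ be a field of Hahn series over $\mathbb C$, with valuation $\mathrm{val}$.

**Lemma 7.1.** Let $\Gamma$ be bridgeless, and let $p,\tilde p:\Lambda\to\mathcal H^\times$ solve (7.1). Suppose that $\mathrm{val}\circ p=\mathrm{val}\circ\tilde p$, and that the kernel $K$ of this map is a phase.

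1. The phase $K$ has a carving that is positive for the induced order on $N$.
2. If $\mu\ge0$ and $\mathrm{val}(\tilde p/p-1)\ge\mu$ on $\Lambda$, then $\mathrm{val}(\tilde p/p-1)>\mu$ on $K$.

*Proof.* For $g=0$, both characters equal $-1$ on each edge.

Let $g\ge1$. In a vanishing sum the least valuation occurs at least twice, so Lemma 5.1 gives a lowest edge $e$. Use the notation of Proposition 3.2, and let $z_l$ be the colour across $a_l$. Normalize so that $i$ has colour $\infty$, $j$ has colour $0$, and $z_1=1$. Then (7.2) gives
$$z_l=1+p(\gamma_1)+\dots+p(\gamma_{l-1}),\qquad p(e)=-1/z_r.$$
Since $\gamma_l>0$ for $l<r$, we get $\mathrm{val}(z_l-1)>0$. In particular $z_l\ne0$. So $i$ and $j$ share only $e$, and $\Gamma'$ is bridgeless. Under the hypothesis of (2) we also get $\mathrm{val}(\tilde z_l/z_l-1)>\mu$.

Give $i$ the colour of $j$. This is a proper colouring of $\Gamma'$, and it defines a solution $p'$. Lift $\infty$, $0$ and $z_l$ to $(1,0)$, $(0,-1)$ and $(z_l,1)$. The recolouring changes the determinant across $a_l$ from $1$ to $z_l$. So it multiplies $\omega(c)$ by a Laurent monomial in the $z_l$, at each free corner $c$.

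Each edge of $\Gamma'$ is a segment between free corners of a face other than $i,j$. Hence on $\Lambda'$ the values of $p'/p$ are Laurent monomials in the $z_l$. The values of $\tilde p'/\tilde p$ are the same monomials in the $\tilde z_l$.

Thus $p'$ and $\tilde p'$ satisfy the hypotheses on $\Gamma'$, with phase $K'$. Induction and Lemma 5.1(2) give (1). Induction also gives (2) on $K'$. It holds on $e$ and $\partial i$, because $p(e)=-1/z_r$ and $p(\partial i)=1$. By (2.5), it holds on $K$. ∎

*Proof of Theorem B.* Order $\mathbb Z^g$ lexicographically, and let $\mathcal H\supset\mathbb C[[x]]$ be the corresponding Hahn field. The $y_a$ give a solution $p$ of (7.1) with $\mathrm{val}\circ p=m$. By Lemma 7.1, $K=\ker m$ has a positive carving $\tau$.

Extend $t_\tau$ to $\tilde t:\Lambda\to\mathbb Z$, and let $\Psi$ be the wavefunction of $(m,n,\tilde t)$. By Theorem A(4), for $\mathbf b\in\mathbb Z^g$,
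$$\frac{V^{\mathbf b}\Psi}{\Psi}=\prod_{w\in N_\tau^+\setminus0}\prod_s\big((-q)^{s+1}x^w;q^2\big)_{\mathbf b\cdot w}^{\Omega_{w,s}}.$$
This series has coefficients in $\mathbb Z[q^{\pm1}]$. Divide the face equations by $\Psi$ and set $q=-1$. We obtain a classical solution
$$\tilde y_a=\prod_w(1-x^w)^{w_a\Omega_w}\in\mathcal H,\qquad\Omega_w=\sum_s\Omega_{w,s}\in\mathbb Z.$$
Its character $\tilde p$ satisfies $\tilde p/p=(-1)^{\tilde t-t}(\tilde y/y)^n$.

Lemma 7.1(2) with $\mu=0$ gives $(-1)^{\tilde t-t}=y(0)^n$ on $K$. As $n(K)=\mathbb Z^g$, each $y_a(0)$ is $\pm1$. Since $K$ is a direct summand of $\Lambda$, we may choose $\tilde t$ so that this equality holds on all of $\Lambda$.

Then $\tilde p/p=\rho^n$, where $\rho_a=y_a(0)\tilde y_a/y_a$. If some $\rho_a\ne1$, apply Lemma 7.1(2) with $\mu=\min_a\mathrm{val}(\rho_a-1)$. Since $n(K)=\mathbb Z^g$, this is a contradiction. So $y_a=\pm\tilde y_a$, which is the stated formula.

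Finally, $\Omega_w=0$ for $w\notin\mathbb N^g$. Otherwise the shortest $w$ with $\Omega_w\neq0$ on such a ray would contribute a nonzero term $-w_a\Omega_wx^w$ to one of the power series $\log(y_a/y_a(0))$. ∎

## 8. Proof of Theorem C

**Part (1).** A mutation of sign $\pm$ flips an edge $e$ to an edge $e^*$ of a new graph $\Gamma^*$. It pulls the seed back along the isometry [SSZ, §4.2]
$$\nu^\pm(e^*)=-e,\qquad\nu^\pm(a)=a+\max\big(0,\pm(a,e)\big)e.$$
It is admissible if $\pm m(e)\in\mathbb N^g\setminus0$, and primitive if $m(e)$ is a primitive vector. The other arrows of the groupoid of [SSZ] do not change $m$.

We prove the claim for any sequence of mutations with $\pm m(e)>0$ in one fixed order. The lexicographic order covers admissible sequences. We show that each phase in the sequence has a positive caterpillar carving.

The necklace has wavefunction $1$, which is normalized for every order. So it has a positive carving, by Proposition 5.3. Each edge of the necklace lies on one of its two large faces, so each cherry contains one of them. Thus the carving is a caterpillar.

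Now let $\tau$ be a positive carving. Let $f,f'$ be the faces at the end corners of $e$, at $v$ and $v'$ respectively. By (2.2),
$$d_C(e)=\begin{cases}1&\text{if $C$ separates }\{i,f\}\text{ from }\{j,f'\},\\-1&\text{if $C$ separates }\{i,f'\}\text{ from }\{j,f\},\\0&\text{otherwise.}\end{cases}\tag{8.1}$$
A tree induces at most one of the three splittings of four leaves into two pairs.

Take the sign $+$; the other case exchanges $f$ and $f'$. Since $m(e)>0$, the first splitting in (8.1) occurs. So $f\ne f'$ and $d(e)\in\{0,1\}^g\setminus0$. Hence $m(e)$ is primitive and $\Gamma^*$ is bridgeless.

Each cycle $C=\partial S$ of $\tau$ splits these four faces trivially, or one against three, or as $\{i,f\}$ against $\{j,f'\}$. In each case $\partial S$ is empty or a single arc near $e$, with the same ends before and after the flip. So it remains a simple cycle $C^*$, and the same tree is a carving of $\Gamma^*$.

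Let $\delta(\cdot,\cdot)\in\{0,1\}$ record whether $C$ separates two faces. The vectors $\nu^+(C^*)$ and $C$ agree away from $e$. The coefficient of $e$ in the former is
$$\delta(i,f')+\delta(j,f)-\delta(f,f'),$$
which equals $\delta(i,j)$ in all three cases. So $\nu^+(C^*)=C$ and $d_{C^*}=d_C\circ\nu^+$. The new carving is therefore a positive carving of the new phase.

**Part (2).** Label the pairs of opposite faces of the cube $1,1'$; $2,2'$; $3,3'$. Name each edge by its two faces, and put
$$e_1=12',\quad e_2=23',\quad e_3=31',\qquad a_1=13,\quad a_2=21,\quad a_3=32.$$
Choose the labelling so that $e_l,a_l,a_{l+1}$ are consecutive counterclockwise on face $l$, with indices modulo $3$.

The tree with cherries $\{1,2'\}$, $\{2,3'\}$, $\{3,1'\}$ is a carving. Its phase $K$ is spanned by $e_1,e_2,e_3$ and the radical. Up to a symmetry of the cube, this is the phase of [TZ], as described in [SSZ, §7].

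Every other edge shares exactly one vertex with some $e_l$, so it does not lie in $K$. The cherries of any carving of $K$ are therefore among the three above. By cyclic symmetry, we may suppose that a caterpillar carving has the first two. Its middle edge then separates $2$ from $2'$ and $3$ from $1'$. By (8.1), the corresponding cycle has $d_C(e_3)=\pm1$, which contradicts $e_3\in K$.

We have $(a_l,e_{l'})=\delta_{ll'}$ and $(a_l,a_{l+1})=-1$. So the six named edges form a basis modulo the radical, and the following formulas define a framed seed:
$$-qX_{e_l}=V_l^{-1},\qquad-qX_{a_1}=U_1V_3,\qquad-qX_{a_2}=U_2V_1V_3^{-1},\qquad-qX_{a_3}=U_3.$$
Delete $e_1,e_3,e_2$ in turn, using the faces $1,3,2$. With $E(z)=(z;q^2)_\infty^{-1}$, formula (3.2) gives
$$\begin{aligned}\Psi&=\Phi(X_{a_1})\,\Phi(X_{a_1+a_2})\,\Phi(X_{a_3})\,\Phi(X_{a_2})\cdot1\\&=E(U_1V_3)\,E(-U_1U_2V_1)\cdot E(x_3)E(x_2).\end{aligned}$$

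On series independent of $x_1$, the operator $E(-U_1U_2V_1)$ multiplies by
$$\sum_k\frac{(-1)^kq^{k(k-1)}(x_1x_2)^k}{(q^2;q^2)_k}=(x_1x_2;q^2)_\infty.$$
The operator $E(U_1V_3)$ commutes with multiplication by series in $x_1,x_2$. By the $q$-binomial theorem,
$$E(U_1V_3)\cdot E(x_3)=E(x_3)\sum_k\frac{(x_3;q^2)_k}{(q^2;q^2)_k}x_1^k=E(x_1)E(x_3)\,(x_1x_3;q^2)_\infty.$$
Multiplying these factors gives the stated formula. ∎
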